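# Boundary decay of harmonic functions of symmetric Lévy processes in Lipschitz open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Dahlberg's theorem for purely discontinuous symmetric Lévy processes whose Lévy density is comparable to a radial function with weak scaling. The density itself need not be radial, homogeneous or continuous. Let $f$ be a positive harmonic function that vanishes outside a Lipschitz open set near a piece of the boundary. At almost every point of that piece, $f$ is nontangentially asymptotic to a positive multiple of the renewal function of the process projected on the normal. The multiple satisfies a reverse Hölder inequality with an exponent larger than two. No smallness of the Lipschitz constant is required. As an application, we find the boundary decay of the Green function of every bounded Lipschitz open set.

## 1. Introduction

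Let $D\subset\mathbb R^d$ be open and let $\delta_D(x)=\operatorname{dist}(x,D^c)$. If $D$ is bounded and $C^{1,1}$, the Green function of the isotropic $\alpha$-stable process decays at the boundary like $\delta_D^{\alpha/2}$ [CS, Ku]. Kim, Song and Vondraček [KSV1] found the rate for a large class of subordinate Brownian motions. With $x_0\in D$ fixed, their estimate gives

$$G_D(x,x_0)\wedge1\asymp V(\delta_D(x)),\tag{1.1}$$

where $V$ is the renewal function of the ladder height process of one coordinate. Their idea is that $V$ provides a harmonic function in the half-space, and that this one function can serve as a test function near a curved boundary.

Boundary estimates of this type have since been proved for unimodal Lévy processes [BGR], for inhomogeneous kernels in $C^{1,\eta}$ sets [RW], for stable operators in $C^{1,\mathrm{Dini}}$ sets [Gr], and for general symmetric operators of order $2s$ under a Dini-type condition [GR]. All of these results need a modulus of continuity for the normal vector.

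In a Lipschitz set, (1.1) is false, as the vertex of a cone shows [BB]. The Green function estimates available there [Ja], [KSV1, Theorem 1.2] are expressed through the left side of (1.1), which remains undetermined. For Brownian motion, Dahlberg's theorem [Da] supplies what is missing: the normal derivative of the Green function is positive and finite almost everywhere, and it satisfies a reverse Hölder inequality. The purpose of this paper is to prove the corresponding theorem for jump processes.

The classical proof [JK] compares two quantities. The integral of the normal derivative is harmonic measure, and the integral of its square is controlled by the Rellich identity. For our processes harmonic measure does not charge the boundary, so the first quantity is lost. The Pohozaev identity [RS], which replaces the second, relies on homogeneity.

The closest results known to us are the following. Borthagaray and Nochetto [BN] proved optimal Besov regularity for the fractional Laplacian in Lipschitz sets. This yields an averaged upper bound in (1.1), but no lower bound. We also recall a recent preprint of Colombo, Fernández-Real and Ros-Oton that derives reverse Hölder estimates of Dahlberg type for stable operators from the Pohozaev identity. We have not been able to consult it, and we claim no priority in the homogeneous case.

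Throughout, $d\ge2$ and $X$ satisfies the following assumption.

**Assumption (H).** $X$ is a purely discontinuous symmetric Lévy process in $\mathbb R^d$ with a Lévy density $J$. There are constants $\Lambda\ge1$ and $0<\alpha_1\le\alpha_2<2$, and an increasing function $\Phi$ with $\Phi(1)=1$, such that

$$\Lambda^{-1}\le |x|^d\Phi(|x|)J(x)\le\Lambda,\qquad \Lambda^{-1}\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\Phi(R)}{\Phi(r)}\le\Lambda\Big(\frac Rr\Big)^{\alpha_2}$$

for all $x\ne0$ and $0<r\le R$.

For a unit vector $\theta$, let $V_\theta$ be the renewal function of the ladder height process of $X\cdot\theta$. It is comparable to $\sqrt\Phi$.

Write $x=(\tilde x,x_d)$. For a Lipschitz function $\varphi$ on $\mathbb R^{d-1}$, put $D_\varphi=\{x:x_d>\varphi(\tilde x)\}$. A Lipschitz open set is one that has this form, after a rotation, near each boundary point. We denote surface measure by $\sigma$, the inner normal by $n(Q)$, and the average of $F$ over $E$ by $\langle F\rangle_E$. We also set $\Gamma(Q,r)=\partial D\cap B(Q,r)$. We say that $x\to Q$ nontangentially if $|x-Q|/\delta_D(x)$ stays bounded.

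Our main result is the following.

**Theorem 1.1.** *Let $D=D_\varphi$, where $\varphi$ is $L$-Lipschitz, and let $Q_0\in\partial D$ and $R>0$. Suppose that $f\ge0$ is positive and regular harmonic in $D\cap B(Q_0,R)$ and vanishes on $B(Q_0,R)\setminus D$.*

*(i) For $\sigma$-a.e. $Q\in\Gamma(Q_0,R)$, the nontangential limit*

$$K(Q)=\lim_{x\to Q}\frac{f(x)}{V_{n(Q)}(\delta_D(x))}\tag{1.2}$$

*exists, and $0<K(Q)<\infty$.*

*(ii) There are $p>2$, $q>0$ and $C>1$, depending only on $d,\alpha_1,\alpha_2,\Lambda,L$, such that for all $Q\in\Gamma(Q_0,R/2)$ and $r\le R/8$,*

$$C^{-1}\langle K^p\rangle_{\Gamma(Q,r)}^{1/p}\le\frac{f(Q+re_d)}{\sqrt{\Phi(r)}}\le C\langle K^{-q}\rangle_{\Gamma(Q,r)}^{-1/q}.\tag{1.3}$$

In particular, Hopf's lemma holds at almost every point of a Lipschitz boundary. The next theorem is the Lipschitz version of (1.1).

**Theorem 1.2.** *Let $D$ be a bounded Lipschitz open set, let $x_0\in D$, and put $g=G_D(\cdot,x_0)\wedge1$. Then the limit (1.2) for $f=g$ exists and lies in $(0,\infty)$ for $\sigma$-a.e. $Q\in\partial D$, and*

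$$g(x)\asymp\sqrt{\Phi(\delta_D(x))}\;\langle K\rangle_{\partial D\cap B(x,2\delta_D(x))},\qquad x\in D.\tag{1.4}$$

*Moreover, for some $p>2$ and $q>0$, the nontangential maximal function of $g/\sqrt{\Phi(\delta_D)}$ is in $L^p(\sigma)$, and that of $\sqrt{\Phi(\delta_D)}/g$ is in $L^q(\sigma)$.*

We now describe the proof. The fluctuation theory behind [KSV1] splits a path at its lowest point. We use the lowest point relative to the graph of $\varphi$. That is, we lower a path vertically until it touches the graph, and record where it touches. Averaging over paths and horizontal positions gives a measure $\mu_\varphi$, which we call the contact measure. Its density will turn out to be the square of the limit (1.2) for a particular function.

The contact measure is a subgradient of a convex functional of $\varphi$. Using the renewal function as a test function, we show that this functional is within $C\|\varphi\|^2_{\dot H^{1/2}}$ of a linear one. Convexity then shows that $\mu_\varphi$ differs from Lebesgue measure by $O(\|\varphi\|_{\dot H^{1/2}})$ in $\dot H^{-1/2}$ (Proposition 3.3). This is the key estimate. The boundary Harnack principle localizes it to every scale. The resulting errors are square summable by a variant of Dorronsoro's theorem [Do]. Finally, an argument of Fefferman, Kenig and Pipher [FKP] shows that $\mu_\varphi$ is an $A_\infty$ weight.

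Section 2 collects known facts and proves an oscillation estimate. Section 3 studies the contact measure. Theorems 1.1 and 1.2 are proved in Section 4.

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d,\alpha_1,\alpha_2,\Lambda$ and on a bound for the Lipschitz constants of the graphs involved. The notation $a\asymp b$ means $cb\le a\le Cb$. Balls in $\mathbb R^{d-1}$ are written $\Delta(z,r)$. We put $\zeta_{z,r}(y)=(r-|y-z|)^+$, and we fix a smooth function $0\le\chi\le1$ that equals $1$ on $\Delta(0,1)$ and is supported in $\Delta(0,2)$.

## 2. Preliminaries

Assumption (H) is preserved, with the same constants, under rotations and under the rescaling $X_{\Phi(R)t}/R$. It is preserved under invertible linear maps with a different $\Lambda$.

For an open set $U$, let $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $P_Uf(x)=\mathbb E_xf(X_{\tau_U})$. A function $f$ is regular harmonic in $U$ if $f=P_Uf$. Put $j(r)=r^{-d}/\Phi(r)$, and let $T$ be an exponential time of mean one, independent of $X$.

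We use the Lévy system formula for the law of a jump out of $U$. We also use the following bounds, where $G$ is the Green function of $\mathbb R^d$ (see [CK]):

$$\mathbb P_x(\tau_{B(x,r)}\le t)\le\frac{Ct}{\Phi(r)},\qquad \mathbb E_x\tau_{B(x,r)}\asymp\Phi(r),\qquad G(x,y)\le\frac{C\,\Phi(|x-y|)}{|x-y|^{d}}.\tag{2.1}$$

The boundary Harnack principle is needed in its factorized form. Its constant does not depend on the scale, by the rescaling above.

**Theorem 2.1** ([BKK], [KSV2]). *Let $D$ be open, $Q\in\mathbb R^d$ and $r>0$. If $f\ge0$ is regular harmonic in $D\cap B(Q,2r)$ and vanishes on $B(Q,2r)\setminus D$, then for $x\in D\cap B(Q,r)$,*

$$f(x)\asymp\mathbb E_x[\tau_{D\cap B(Q,2r)}]\,I_f(r),\qquad I_f(r):=\int_{B(Q,r)^c}f(y)j(|y-Q|)\,dy.$$

We normalize $V_\theta$ in the usual way, so that the ladder time process has Laplace exponent $\sqrt\lambda$. Let $H_\theta=\{x:x\cdot\theta>0\}$.

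**Theorem 2.2** ([Si], [KMR]; see also [KSV1, Theorem 4.1] and [BGR, Section 2]). *The function $V_\theta$ is increasing and subadditive, and $V_\theta\asymp\sqrt\Phi$. The function $x\mapsto V_\theta((x\cdot\theta)^+)$ is regular harmonic in every bounded open subset of $H_\theta$. If $t=x\cdot\theta>0$, then*

$$\mathbb P_x(\tau_{H_\theta}>T)\asymp1\wedge V_\theta(t),\qquad \mathbb P_x(\tau_{H_\theta}>T)\sim V_\theta(t)\quad\text{as }t\to0.$$

Write $H=H_{e_d}$ and $V=V_{e_d}$.

**Lemma 2.3.** *For $x,y\in H$, we have $G_H(x,y)\le CV(x_d)V(y_d)|x-y|^{-d}$.*

**Proof.** Put $r=|x-y|/20$. If $x_d<r$, use Theorem 2.1 to compare $G_H(\cdot,y)$ with $V$ in $B((\tilde x,0),2r)$. This replaces $x$ by $(\tilde x,r)$ at the cost of a factor $CV(x_d)/V(r)$. If $x_d\ge r$, keep $x$ and note that $V(x_d)/V(r)\ge1$. Treat $y$ in the same way. Then apply (2.1) and $V^2\asymp\Phi$. ∎

Now let $D=D_\varphi$, and define the survival function

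$$u(x)=u_\varphi(x)=\mathbb P_x(\tau_D>T).$$

It vanishes off $D$, and it increases with $D$. If $\varphi$ is $L$-Lipschitz, then $u(x+y)\ge u(x)$ whenever $y_d\ge L|\tilde y|$. By the strong Markov property,

$$P_Uu\le u\le P_Uu+\mathbb E_\cdot\tau_U\qquad\text{for open }U\subset D.\tag{2.2}$$

Combining (2.1), (2.2) and the Lévy system gives the following *one-jump estimate*. If $\delta_D(x)\ge cr$, and $u\ge a$ on a ball of radius $cr$ within distance $Cr$ of $x$, then $u(x)\ge c'a$.

By the exterior cone condition, the process started at $x\in D$ leaves $B(x,\delta_D(x)/2)$ by a jump out of $\overline D$ with probability at least $c$. Hence it leaves $D$ after a number of such steps that has a geometric tail. Two standard facts follow. First, $X_{\tau_D-}\in D$ almost surely. Second, by (2.1), $u(x)\to0$ uniformly as $\delta_D(x)\to0$.

Fix $Q\in\partial D$. Let $\mathcal H(Q,\rho)$ be the class of nonnegative functions that are positive and regular harmonic in $D\cap B(Q,\rho)$ and vanish on $B(Q,\rho)\setminus D$. For a positive function $F$, put

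$$\omega_r(F)=\sup_{D\cap B(Q,r)}\log F-\inf_{D\cap B(Q,r)}\log F.$$

Part (a) of the next lemma follows Bogdan's argument for stable processes [Bo].

**Lemma 2.4.** *There is $\gamma\in(0,1)$ with the following properties.*

*(a) If $f,g\in\mathcal H(Q,\rho)$ and $r\le\rho/2$, then $\omega_r(f/g)\le C(r/\rho)^\gamma$.*

*(b) If $\rho\le1$ and $h=P_{D\cap B(Q,\rho)}u$, then $h\le u\le(1+C\rho^\gamma)h$ in $B(Q,\rho/2)$.*

**Proof.** Write $B_r=B(Q,r)$.

(a) The set $D\cap B_r\setminus B_{r/2}$ contains a ball of radius $cr$ on which $\delta_D\ge cr$. On that ball, Theorem 2.1 gives $g\ge c\Phi(r)I_g(r)$. Hence $I_g(r/2)\ge(1+c)I_g(r)$. So there is $\gamma_0>0$ such that

$$I_g(r')\le C(r/r')^{\gamma_0}I_g(r),\qquad r\le r'\le\rho/2.\tag{2.3}$$

Normalize so that $I_f(\rho/2)=I_g(\rho/2)$. Then $f\asymp g$ in $B_{\rho/2}$. Let $r_k=\varepsilon^k\rho/2$, with $\varepsilon\le1/4$ to be chosen. Let $a_k$ and $b_k$ be the infimum and supremum of $f/g$ on $D\cap B_{r_k}$. Put $o_k=b_k-a_k$ and $o_{-1}=1$.

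Set $F_1=f-a_kg$, $F_2=b_kg-f$ and $U=D\cap B_{2r_{k+1}}$. Let $h_l=P_U(F_l\mathbf 1_{B_{r_k}})$ for $l=1,2$. These functions are nonnegative. We have $|F_l|\le o_{i-1}g$ on $B_{r_{i-1}}\setminus B_{r_i}$ for $1\le i\le k$, and $|F_l|\le f+Cg$ outside $B_{r_0}$. Therefore the Lévy system, (2.3) and Theorem 2.1 give, in $D\cap B_{r_{k+1}}$,

$$|F_l-h_l|\le C\,\mathbb E_\cdot[\tau_U]\sum_{i=0}^ko_{i-1}I_g(r_i)\le E_k\,g,\qquad E_k:=C\sum_{i=0}^ko_{i-1}\varepsilon^{\gamma_0(k+1-i)}.$$

On the same set, $h_1+h_2\ge(o_k-2E_k)g$. Also $\inf h_l/g\ge c\sup h_l/g$ there, by Theorem 2.1. It follows that

$$o_{k+1}\le(1-c)o_k+4E_k,$$

where $c$ and the constant in $E_k$ do not depend on $\varepsilon$. For small $\varepsilon$, induction gives $o_k\le C(1-c/2)^k$. This proves (a).

(b) Let $U=D\cap B_\rho$. Since $h=u$ outside $B_\rho$, Theorem 2.1 gives

$$u\ge h\ge c\,\mathbb E_\cdot[\tau_U]\,I_u(\rho)\qquad\text{in }B_{\rho/2}.$$

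As in (a), this implies $I_u(\rho/4)\ge(1+c)I_u(\rho)$. By (2.1), $I_u(1)\ge c$. Thus $I_u(\rho)\ge c\rho^{-\gamma}$ for a suitable $\gamma$, and (2.2) finishes the proof. ∎

We will use the lemma in the following form. Let $\rho\le1$. Suppose that each of $F_1,F_2$ either belongs to $\mathcal H(Q,\rho)$ or is the survival function of a graph domain that agrees with $D$ in $B(Q,\rho)$. Then

$$\omega_r(F_1/F_2)\le C(r/\rho)^\gamma+C\rho^\gamma,\qquad r\le\rho/2.\tag{2.4}$$

## 3. Contact measure estimates on Lipschitz graph domains

Let $X$ start at $0$. For $z\in\mathbb R^{d-1}$, put

$$S_\varphi(z)=\sup_{t\le T}\big(\varphi(z+\tilde X_t)-X_t^d\big).$$

Then $u_\varphi(z,s)=\mathbb P(S_\varphi(z)<s)$ for almost every $s$.

For $a>0$, let $t_a$ be the first time at which $\varphi(z+\tilde X_t)-X_t^d\ge S_\varphi(z)-a$. As $a\downarrow0$, the times $t_a$ increase. Hence $X_{t_a}$ converges to a point $Y$ in the closure of the range, and the supremum is attained at $Y$. Put $Z_\varphi(z)=z+\tilde Y$. The *contact measure* is defined by

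$$\mu_\varphi(\zeta)=\mathbb E\int_{\mathbb R^{d-1}}\zeta(Z_\varphi(z))\,dz.$$

For every ball $\Delta$, the set of $z$ such that $z+\tilde X$ hits $\Delta$ before time $T$ has finite expected volume. Indeed, after hitting $\Delta$ the process spends an expected time bounded below in the doubled ball. So $\mu_\varphi$ is locally finite, and the integrals below converge.

If $\varphi$ is affine, then $Y$ does not depend on $z$, and $\mu_\varphi$ is Lebesgue measure. In general we have $S_{\varphi+\zeta}(z)\ge S_\varphi(z)+\zeta(Z_\varphi(z))$. Therefore, for Lipschitz $\zeta$ with compact support,

$$\mu_\varphi(\zeta)\le\mathbb E\int(S_{\varphi+\zeta}-S_\varphi)\,dz=\int(u_\varphi-u_{\varphi+\zeta})\,dx.\tag{3.1}$$

Next, put $D=D_\varphi$ and

$$\kappa_\varphi(y)=1+\int u_\varphi(x)J(x-y)\,dx,\qquad y\in D^c.$$

By the Lévy system and the symmetry of $X$, for every $F\ge0$,

$$\int_{\mathbb R^d}\mathbb E_x[e^{-\tau_D}F(X_{\tau_D})]\,dx=\int_{D^c}F(y)\kappa_\varphi(y)\,dy.\tag{3.2}$$

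The term $1$ in $\kappa_\varphi$ accounts for starting points in $D^c$.

**Lemma 3.1.** *Suppose that $\varphi_1=\varphi_2$ on a ball $\Delta$. Suppose also that $u_{\varphi_1}\le b\,u_{\varphi_2}$ in an open set $O$ containing the graph over $\Delta$. Then $\mu_{\varphi_1}\le b^2\mu_{\varphi_2}$ on $\Delta$.*

**Proof.** The translate of the path that starts at $(z,S_\varphi(z)-a)$ leaves $D$ at time $t_a$. Up to a null set of heights $s$, the condition $S_\varphi(z)-h<s<S_\varphi(z)$ says that the path from $(z,s)$ leaves $D$, but not $D-he_d$, by time $T$. So the strong Markov property and (3.2) give

$$\mathbb E\int\frac1h\int_0^h\zeta(z+\tilde X_{t_a})\,da\,dz=\frac1h\int_{D^c}\zeta(\tilde y)\,u_\varphi(y+he_d)\,\kappa_\varphi(y)\,dy.\tag{3.3}$$

If $\zeta$ is continuous with compact support, the left side tends to $\mu_\varphi(\zeta)$ as $h\to0$, by dominated convergence.

Let $\zeta\ge0$ be supported in $\Delta$. Only the strip $\varphi(\tilde y)-h<y_d\le\varphi(\tilde y)$ over its support contributes to the right side of (3.3). For small $h$, this strip and its translate by $he_d$ stay at a fixed positive distance from $O^c$. On the strip we therefore have

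$$u_{\varphi_1}(y+he_d)\le b\,u_{\varphi_2}(y+he_d),\qquad \kappa_{\varphi_1}(y)\le b\,\kappa_{\varphi_2}(y)+C',$$

with $C'$ independent of $h$. The contribution of $C'$ vanishes in the limit, because $u_{\varphi_1}$ tends to zero uniformly at the boundary. ∎

The next lemma is where the renewal function is used as a test function. It is a quantitative form of the sufficiency half of the minimal thinness criterion; compare [Bu] and [KSV3].

**Lemma 3.2.** *Let $Y$ be the contact point for $\varphi=0$. Let $g$ be Lipschitz, and put $A=\{y:y_d<g(\tilde y)\}$. Then*

$$\mathbb P(X_t-Y\in A\text{ for some }t\le T)\le C\int_{\mathbb R^{d-1}}\frac{g^+(y)}{|y|^d}\,dy.$$

**Proof.** Zero is regular for both half-lines for $X^d$. Hence $X^d$ attains its infimum on $[0,T]$ at a unique time $t_*$, and it is continuous there [Mi]. Almost surely every jump of $X$ changes $X^d$, so $X$ is continuous at $t_*$ and $Y=X_{t_*}$. By time reversal and symmetry, it is enough to treat $t\ge t_*$.

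Fix $\varepsilon>0$. Define $s_0=0$ and

$$s_{k+1}=\inf\{t>s_k:X_t^d\le X_{s_k}^d-\varepsilon\}.$$

Let $s$ be the last of these times before $T$, and put $x=\varepsilon e_d$. By the strong Markov property, the path $x+X_{s+t}-X_s$, $t\le T-s$, has the law of $(X_t)_{t\le T}$ under $\mathbb P_x(\,\cdot\mid\tau_H>T)$. As $\varepsilon\to0$, we have $s\to t_*$ and $X_s\to Y$.

Let $T_A$ be the hitting time of $A$. Since $A$ is open, Fatou's lemma and Theorem 2.2 bound the probability in question by

$$C\liminf_{\varepsilon\to0}\frac{\mathbb E_x[V(X^d_{T_A});\,T_A<\tau_H]}{V(\varepsilon)}.\tag{3.4}$$

Put $A^*=\{y:0<y_d<2g(\tilde y)\}$ and

$$W(y)=\int_{A^*}G_H(y,y')\,V(y_d')^{-1}\,dy'.$$

If $y\in\overline A\cap H$, then $B(y,cy_d)\subset A^*$, because $g$ is Lipschitz. By (2.1),

$$W(y)\ge c\,\Phi(y_d)/V(y_d)\ge c\,V(y_d).$$

As $W$ is a Green potential, the expectation in (3.4) is at most $CW(x)$. By Lemma 2.3,

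$$W(x)\le CV(\varepsilon)\int_{A^*}|\tilde y|^{-d}\,dy=2CV(\varepsilon)\int g^+(y)|y|^{-d}\,dy.\qquad∎$$

For a function $\eta$ on $\mathbb R^{d-1}$, let $[\eta]$ be the $\dot H^{1/2}$ seminorm:

$$[\eta]^2=\iint\frac{|\eta(y)-\eta(y')|^2}{|y-y'|^d}\,dy\,dy'.$$

By Plancherel's theorem, $[\eta]^2\le C\|\eta\|_2\|\nabla\eta\|_2$. In particular, if $\eta$ is supported in a ball of radius $4\rho$, then

$$[\eta]^2\le C\rho^{d-1}\|\eta\|_\infty\|\nabla\eta\|_\infty\le C\rho^d\|\nabla\eta\|_\infty^2.\tag{3.5}$$

**Proposition 3.3.** *Let $\ell$ be affine, let $\eta$ be Lipschitz, and let $\zeta$ be $1$-Lipschitz. Suppose that $\eta$ and $\zeta$ are supported in $\Delta(z_0,4\rho)$. Then*

$$\Big|\mu_{\ell+\eta}(\zeta)-\int\zeta\Big|\le C\rho^{d/2}[\eta].$$

**Proof.** After a translation and a shear, we may assume that $\ell=0$. Put

$$\mathcal R(\eta)=\mathbb E\int(S_\eta-S_0)\,dz-\int\eta.$$

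By (3.1), $\mathcal R(\eta)\ge0$. Let $Y$ be as in Lemma 3.2, so that $S_0=-Y_d$. The substitution $w=z+\tilde Y$ gives

$$\mathcal R(\eta)=\int\mathbb E\sup_{t\le T}\Big(\eta(w+\tilde X_t-\tilde Y)-\eta(w)-(X_t^d-Y_d)\Big)\,dw.$$

The supremum is nonnegative. It exceeds $h>0$ exactly when $X-Y$ visits the set $A$ of Lemma 3.2 for $g=\eta(w+\cdot)-\eta(w)-h$. Hence

$$\mathcal R(\eta)\le C\iint\int_0^\infty\frac{(\eta(w+y)-\eta(w)-h)^+}{|y|^d}\,dh\,dy\,dw\le C[\eta]^2.$$

We may assume that $\eta\ne0$. Take $t=\rho^{-d/2}[\eta]$. By (3.5), $t\le C$ and $t[\zeta]\le C[\eta]$. Applying (3.1) at $\eta$, we get

$$t\Big(\mu_\eta(\zeta)-\int\zeta\Big)\le\mathcal R(\eta+t\zeta)-\mathcal R(\eta)\le C[\eta+t\zeta]^2\le C[\eta]^2.$$

Divide by $t$, and repeat the argument with $-\zeta$. ∎

From now on, $\varphi$ is a fixed $L$-Lipschitz function with $L\ge1$. We write $u=u_\varphi$, $\mu=\mu_\varphi$ and $M=2(1+L)$. Given $z$, we put $Q=(z,\varphi(z))$. Two elementary facts will be used repeatedly:

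- The graph over $\Delta(z,r)$ lies in $B(Q,Mr/2)$.
- If $\varphi_*=\varphi$ on $\Delta(z,\rho)$, then $D_{\varphi_*}$ agrees with $D_\varphi$ in $B(Q,\rho)$.

**Proposition 3.4.** *For all $z$ and $r\le1$,*

$$\mu(\Delta(z,r))\asymp r^{d-1}\,\frac{u(Q+re_d)^2}{\Phi(r)}.$$

*Moreover, $\mu(\Delta(z,r))\le C\mu(\Delta(z,r/2))$.*

**Proof.** Put $a=u(Q+re_d)$ and $\zeta=\zeta_{z,r}$. By (3.1) applied to $-\zeta$, the strong Markov property and (3.2),

$$r\mu(\Delta(z,r))\ge\mu(\zeta)\ge\int(u_{\varphi-\zeta}-u)\,dx=\int_{D_\varphi^c}u_{\varphi-\zeta}\,\kappa_\varphi\,dy.$$

By monotonicity, $u\ge a$ on $B(Q+2re_d,cr)$. Hence, on $B(Q-\frac r2e_d,cr)$, we have $\kappa_\varphi\ge ca/\Phi(r)$. On the same ball, $u_{\varphi-\zeta}\ge ca$ by the one-jump estimate. This proves the lower bound.

For the upper bound, suppose first that $\rho:=Mr\le1$. Put

$$\varphi_*=\varphi(z)+\chi\big((\cdot-z)/\rho\big)\,(\varphi-\varphi(z)).$$

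Proposition 3.3, applied to $\zeta_{z,2r}$, and (3.5) give $\mu_{\varphi_*}(\Delta(z,r))\le Cr^{d-1}$.

The set $D_{\varphi_*}$ contains the half-space $\{x_d>\varphi(z)+2L\rho\}$. So Theorem 2.2 and the one-jump estimate give $u_{\varphi_*}(Q+re_d)\ge c\sqrt{\Phi(r)}$. By (2.4),

$$u\le Ca\,\Phi(r)^{-1/2}\,u_{\varphi_*}\qquad\text{in }B(Q,\rho/2).$$

Lemma 3.1 now gives the upper bound. If $1/M<r\le1$, then $a\asymp1$, and the upper bound follows by covering.

Finally, the one-jump estimate gives $u(Q+\frac r2e_d)\ge ca$. This proves the last assertion. ∎

## 4. Explicit boundary decay on Lipschitz open sets

Fix a smooth radial probability density $\psi$ on $\mathbb R^{d-1}$ that is supported in $\Delta(0,1)$ and positive on the closure of $\Delta(0,1/2)$. Put $\psi_r=r^{1-d}\psi(\cdot/r)$.

Given $z$ and $r\le1$, let $\ell$ be the first-order Taylor polynomial of $\varphi*\psi_r$ at $z$. For $i\ge0$, define

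$$\rho_i=2^iMr,\qquad \eta_i=\chi\big((\cdot-z)/\rho_i\big)(\varphi-\ell),\qquad b_i=b_i(z,r)=\rho_i^{-d/2}[\eta_i].$$

The functions $\eta_i$ are $CL$-Lipschitz, so $b_i\le C$ by (3.5). With $\gamma$ from Lemma 2.4, put

$$\beta(z,r)=r^{\gamma/2}+\sum_{i\ge0}2^{-i\gamma}\,b_i(z,r)\le C.$$

**Lemma 4.1.** *For all $z_0$ and $R\le1$,*

$$\int_0^R\int_{\Delta(z_0,R)}\beta(z,r)^2\,dz\,\frac{dr}r\le CR^{d-1}.$$

**Proof.** By the Cauchy–Schwarz inequality, it is enough to bound the same integral of $b_i^2$ by $C(1+i)R^{d-1}$. The values of $r$ with $\rho_i>R$ contribute at most this much, since $b_i\le C$.

If $\rho:=\rho_i\le R$, then $b_i$ depends only on the values of $\varphi$ in $\Delta(z_0,3R)$. After subtracting a constant and cutting off, we may therefore assume that $\varphi$ has compact support and that $\|\nabla\varphi\|_2^2\le CR^{d-1}$. By Plancherel's theorem in $z$,

$$\int b_i(z,r)^2\,dz=C\int\rho^{-d}[\Theta_\xi]^2\,|\hat\varphi(\xi)|^2\,d\xi,$$

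where

$$\Theta_\xi(y)=\chi(y/\rho)\Big(e^{\mathrm i\xi\cdot y}-(1+\mathrm i\,\xi\cdot y)\hat\psi(r\xi)\Big).$$

If $\rho|\xi|\le1$, then $\|\Theta_\xi\|_\infty\le C\rho^2|\xi|^2$ and $\|\nabla\Theta_\xi\|_\infty\le C\rho|\xi|^2$. If $\rho|\xi|>1$, then $\|\Theta_\xi\|_\infty\le C\rho\,(|\xi|\wedge r^{-1})$ and $\|\nabla\Theta_\xi\|_\infty\le C|\xi|$. By (3.5),

$$\rho^{-d}[\Theta_\xi]^2\le C|\xi|^2\min\big\{\rho^2|\xi|^2,\ 1,\ (r|\xi|)^{-1}\big\}.$$

Since $\rho=2^iMr$, the integral of the right side against $dr/r$ is at most $C(1+i)|\xi|^2$. ∎

**Lemma 4.2.** *Let $r\le1$. Suppose that $\zeta$ is $1$-Lipschitz, vanishes outside $\Delta(z,r)$, and satisfies $\int\zeta=0$. Then*

$$|\mu(\zeta)|\le C\beta(z,r)\,r\,\mu(\Delta(z,r)).$$

**Proof.** We always have $|\mu(\zeta)|\le r\mu(\Delta(z,r))$. So we may assume that $r\le M^{-2}$ and that $b_0$ is small.

Let $u_i$ be the survival function for the graph $\ell+\eta_i$. This graph agrees with $\varphi$ on $\Delta(z,\rho_i)$. Write $\omega=\omega_{\rho_0/2}$. We claim that

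$$\omega(u_{i+1}/u_i)\le C2^{-i\gamma}(b_i+b_{i+1})+C\rho_i^\gamma\qquad\text{if }\rho_i\le1.\tag{4.1}$$

Put $\rho=\rho_i$ and $b=b_i+b_{i+1}+\rho^\gamma$. If $b$ exceeds a fixed small constant, then (4.1) follows from (2.4). Suppose therefore that $b$ is small.

Let $\bar\eta=\eta_i\vee\eta_{i+1}$. Then $[\bar\eta]\le[\eta_i]+[\eta_{i+1}]\le C\rho^{d/2}b$. Let $\bar u$ be the survival function for $\ell+\bar\eta$. It is enough to estimate $\omega(\bar u/u_l)$ for $l=i$ and $l=i+1$. Note that $\bar u\le u_l$.

Let $U=D_\varphi\cap B(Q,\rho)$, $\bar h=P_U\bar u$ and $h=P_Uu_l$, so that $\bar h\le h$. Let $s$ be the supremum of $\bar h/h$ on $D_\varphi\cap B(Q,\rho/2)$. By Lemma 2.4(b),

$$\bar u\le s(1+C\rho^\gamma)\,u_l\qquad\text{in }B(Q,\rho/2).$$

We test both contact measures with $\zeta'=\zeta_{z,\rho/M}$. Proposition 3.3 and Lemma 3.1 give

$$(1-Cb)\int\zeta'\le\mu_{\ell+\bar\eta}(\zeta')\le s^2(1+C\rho^\gamma)^2\,\mu_{\ell+\eta_l}(\zeta')\le s^2(1+Cb)\int\zeta'.$$

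Thus $s\ge1-Cb$. In other words, the infimum of $(h-\bar h)/h$ on $D_\varphi\cap B(Q,\rho/2)$ is at most $Cb$.

The function $h-\bar h$ is nonnegative and regular harmonic in $U$. By Theorem 2.1, the supremum of $(h-\bar h)/h$ on the same set is also at most $Cb$. By Lemma 2.4(a), the oscillation of this ratio on $D_\varphi\cap B(Q,\rho_0/2)$ is at most $C2^{-i\gamma}b$. Since $b$ is small, it follows that $\omega(\bar h/h)\le C2^{-i\gamma}b$. Another application of Lemma 2.4(b) proves (4.1).

Let $k$ be the largest index with $\rho_k\le\sqrt r$. By (2.4), $\omega(u/u_k)\le Cr^{\gamma/2}$. Adding (4.1) over $i<k$, we obtain

$$\omega(u/u_0)\le C\beta,\qquad \beta=\beta(z,r).$$

Put $\mu_0=\mu_{\ell+\eta_0}$ and $\Delta=\Delta(z,r)$. By Lemma 3.1, there is $a>0$ such that

$$a\mu_0\le\mu\le ae^{C\beta}\mu_0\qquad\text{on }\Delta.$$

Since $b_0$ is small, Proposition 3.3 gives $\mu_0(\Delta)\ge cr^{d-1}$. Hence $ar^{d-1}\le C\mu(\Delta)$. The same proposition gives $|\mu_0(\zeta)|\le Cb_0r^d$. Therefore

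$$|\mu(\zeta)|\le r\,(\mu-a\mu_0)(\Delta)+a|\mu_0(\zeta)|\le C\beta\,r\,\mu(\Delta).\qquad∎$$

We recall a fact about Muckenhoupt weights [GCR, Chapter IV]. Suppose that a weight $m$ satisfies

$$\log\langle m\rangle_\Delta\le\langle\log m\rangle_\Delta+C\tag{4.2}$$

for all balls $\Delta$. Then $m\in A_\infty$. Consequently there are $p>2$, $q>0$ and $C'$, depending only on $C$ and $d$, such that for all balls $\Delta$,

$$\frac1{C'}\langle m^{p/2}\rangle_\Delta^{2/p}\le\langle m\rangle_\Delta\le C'\langle m^{-q/2}\rangle_\Delta^{-2/q}.\tag{4.3}$$

The proof of the next theorem follows the idea of [FKP].

**Theorem 4.3.** *The measure $\mu$ has a density $m$, and $m$ satisfies (4.2).*

**Proof.** Put $F(z,r)=\mu*\psi_r(z)$ and $N(z,r)=\mu*(y\psi_r(y))(z)$. Then $r\partial_rF=-\operatorname{div}N$. By Proposition 3.4,

$$F(z,r)\asymp r^{1-d}\mu(\Delta(z,r)),\qquad r\le1.$$

Both $y\psi_r$ and $\nabla\psi_r$ have integral zero. So Lemma 4.2 gives

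$$|N|\le C\beta rF,\qquad |\nabla F|\le C\beta F/r.$$

Let $\Delta=\Delta(z_0,R)$ with $R\le1$. Integrate the identity

$$r\partial_r\log F=-\operatorname{div}\frac NF-\frac{N\cdot\nabla F}{F^2}$$

over $\Delta\times(\varepsilon,R)$ against $dz\,dr/r$. By the divergence theorem, the first term on the right contributes at most $C\int_0^RR^{d-2}\,dr$ in absolute value. By Lemma 4.1, the second contributes at most $CR^{d-1}$. Since $F(\cdot,R)\ge c\mu(\Delta)/|\Delta|$ on $\Delta$, we get

$$\langle\log F(\cdot,\varepsilon)\rangle_\Delta\ge\log\frac{\mu(\Delta)}{|\Delta|}-C.$$

Let $m$ be the density of the absolutely continuous part of $\mu$. As $\varepsilon\to0$, we have $F(\cdot,\varepsilon)\to m$ almost everywhere. The functions $F(\cdot,\varepsilon)$ are bounded in $L^1(\Delta)$, so the positive parts of their logarithms are uniformly integrable. Applying Fatou's lemma to the negative parts, we obtain

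$$\langle\log m\rangle_\Delta\ge\log\frac{\mu(\Delta)}{|\Delta|}-C.\tag{4.4}$$

By Jensen's inequality, $\mu(\Delta)\le C\int_\Delta m$ for every ball of radius at most one. The differentiation theorem for measures shows that $\mu$ has no singular part. Thus (4.4) is (4.2) for these balls.

On balls of radius one, Proposition 3.4 and (4.4) give $\langle m\rangle_\Delta\asymp1$ and $\langle|\log m|\rangle_\Delta\le C$. So (4.2) extends to larger balls by covering. ∎

It remains to identify the density.

**Proposition 4.4.** *For almost every $z$, we have $0<m(z)<\infty$ and*

$$\frac{u(x)}{V_{n(Q)}(\delta_{D_\varphi}(x))}\longrightarrow\sqrt{m(z)}\qquad\text{as }x\to Q\text{ nontangentially}.$$

**Proof.** By Theorem 4.3, $0<m<\infty$ almost everywhere. Take such a $z$ that is a Lebesgue point of $m$ and a point of differentiability of $\varphi$. Let $\ell$ now denote the affine function tangent to $\varphi$ at $z$. Put $n=n(Q)$, $\delta=\delta_{D_\varphi}(x)$ and $r=|x-Q|$. Along a nontangential approach, $\delta$ is comparable to $r$, and $(x-Q)\cdot n=\delta+o(r)$.

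Fix $A\ge M$ and put $\rho=Ar$. Define

$$\eta=\chi\big((\cdot-z)/\rho\big)(\varphi-\ell),\qquad u_*=u_{\ell+\eta},\qquad \mu_*=\mu_{\ell+\eta}.$$

The function $\eta$ is $CL$-Lipschitz, with $C$ independent of $A$. Also $\|\eta\|_\infty=o(r)$ as $r\to0$.

The domain $D_{\ell+\eta}$ lies between two translates of $Q+H_n$ by vectors of length $o(r)$. By Theorem 2.2, $V_n$ is subadditive and $V_n(o(r))=o(V_n(\delta))$. The same theorem therefore gives

$$u_*(x)\sim V_n(\delta).$$

Let $\zeta=\zeta_{z,r}$. By (3.5), $[\eta]=o(r^{d/2})$. So Proposition 3.3 gives $\mu_*(\zeta)\sim\int\zeta$. On the other hand, $\mu(\zeta)\sim m(z)\int\zeta$ because $z$ is a Lebesgue point. By Lemma 3.1 and (2.4),

$$\Big|\log\frac{\mu(\zeta)}{\mu_*(\zeta)}-2\log\frac{u(x)}{u_*(x)}\Big|\le2\,\omega_{Mr/2}(u/u_*)\le CA^{-\gamma}+C\rho^\gamma.$$

Let $r\to0$ and then $A\to\infty$. ∎

We can now prove the main results.

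**Proof of Theorem 1.1.** By rescaling, we may assume that $R=1$. We may also assume that $L\ge1$.

Let $Q\in\Gamma(Q_0,1)$. Apply (2.4) to $f$ and $u$, first letting $r\to0$ and then $\rho\to0$. This shows that $f/u$ has a limit $\lambda(Q)\in(0,\infty)$ at $Q$. By Proposition 4.4, the limit (1.2) exists almost everywhere, and

$$K(Q)=\lambda(Q)\sqrt{m(\tilde Q)}.$$

This proves (i).

Now let $Q\in\Gamma(Q_0,1/2)$ and $r\le1/8$. Then $f\in\mathcal H(Q,1/2)$. By (2.4), $f/u\asymp\lambda(Q)$ in $D\cap B(Q,1/4)$. In particular, $\lambda\asymp\lambda(Q)$ on $\Gamma(Q,r)$. By Proposition 3.4 and Theorem 4.3,

$$\frac{f(Q+re_d)^2}{\Phi(r)}\asymp\lambda(Q)^2\,\langle m\rangle_{\Delta(\tilde Q,r)}.$$

The set $\Gamma(Q,r)$ projects onto a subset of $\Delta(\tilde Q,r)$ of comparable volume. Under this projection, $\sigma$ is comparable to Lebesgue measure. Hence (1.3) follows from (4.3). ∎

**Proof of Theorem 1.2.** In this proof, constants may also depend on $D$ and $x_0$.

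Cover $\partial D$ by finitely many balls $B(Q_0,R/4)$ with two properties: $D$ agrees with a rotated graph domain in $B(Q_0,R)$, and $x_0\notin B(Q_0,2R)$. Theorem 1.1 applies to $G_D(\cdot,x_0)$ in each ball $B(Q_0,R)$. Since $g=G_D(\cdot,x_0)$ near $\partial D$, the first assertion follows.

By Hölder's inequality, (1.3) has the following consequence. Let $E\subset\Gamma(Q,r)$ with $\sigma(E)\ge cr^{d-1}$, and let $s\in[-q,p]\setminus\{0\}$. Then $\langle K^s\rangle_E^{1/s}$ is comparable to the middle term of (1.3).

A point $x\in D$ close to the boundary has the form $Q+re_d$ in one of the charts, with $cr\le\delta_D(x)\le r$. Put $E_x=\partial D\cap B(x,2\delta_D(x))$. Both $E_x$ and $\Gamma(Q,r)$ are subsets of $\Gamma(Q,3r)$ of comparable measure. Therefore

$$\frac{g(x)}{\sqrt{\Phi(\delta_D(x))}}\asymp\langle K\rangle_{E_x}\asymp\langle K^{-q/2}\rangle_{E_x}^{-2/q}.$$

Away from the boundary, all three quantities are comparable to one. This proves (1.4).

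Finally, if $|x-Q'|\le A\delta_D(x)$, then $E_x\subset\Gamma(Q',(A+2)\delta_D(x))$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\partial D$. The two nontangential maximal functions of aperture $A$ are thus bounded by

$$C_A\,\mathcal MK\qquad\text{and}\qquad C_A\big(\mathcal M(K^{-q/2})\big)^{2/q},$$

respectively. By (1.3), $K\in L^p(\sigma)$ and $K^{-q/2}\in L^2(\sigma)$. The maximal theorem completes the proof. ∎
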